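\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\gap}{gap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Unitary designs generated by a fixed measurement of the cluster state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
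Measuring an $n$-row cluster state at fixed angles, without feed-forward,
applies a random unitary to $n$ qubits. We prove that if the angles stay away
from the multiples of $\pi/2$, then this unitary is an $\epsilon$-approximate
$t$-design after $O((nt+\log(1/\epsilon))\log^7(2t))$ columns, for all $t$ up
to a constant times $2^{n/2}$. In particular, one and the same non-Clifford
angle may be used at every site. We deduce that almost every assignment of
angles gives designs of polynomial size, as conjectured by Mezher, Ghalbouni,
Dgheim and Markham.
\end{abstract}

\section{Introduction}
Let $n\geq 2$. A basic problem in quantum information is to imitate a Haar
random element of $\U(2^n)$, as far as its first $t$ moments, by simple means.
An ensemble that does so is called a unitary $t$-design. Three local sources of
such ensembles have received particular attention:
\begin{itemize}
\item circuits of independent Haar random two-qubit gates;
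\item circuits of independent gates drawn from a finite universal set;
\item fixed measurements of a fixed graph state, where the only randomness is
that of the outcomes.
\end{itemize}

The first two are well understood. Brand\~ao, Harrow and Horodecki \cite{BHH}
showed that they give designs in depth polynomial in $n$ and $t$. Chen, Haah,
Haferkamp, Liu, Metger and Tan \cite{CHHLMT} made the dependence on $t$ linear
up to logarithms. Oszmaniec, Sawicki and Horodecki \cite{OSH} removed the
assumptions that a finite gate set be algebraic and closed under inverses.

The third source was proposed by Turner and Markham \cite{TM}. Its most natural
instance is the cluster state on a rectangular grid, which we now describe.

\begin{definition}\label{def:ensemble}
Place qubits on a grid with $n$ rows and $L+1$ columns. The first column holds
an input state and every other qubit is in the state $\ket{+}$. Apply a
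controlled-$Z$ gate along each edge. For $j\leq L$, measure the qubit $(i,j)$
in the basis $(\ket0\pm e^{\I\theta_{i,j}}\ket1)/\sqrt2$. The outcomes are
uniformly distributed, and the last column holds the image of the input under a
unitary $W$ that depends on them. We call the law of $W$ the {\em cluster
ensemble} with angles $\theta=(\theta_{i,j})$.
\end{definition}

Turner and Markham, and then Mezher, Ghalbouni, Dgheim and Markham
\cite{MGDM18,MGDM19}, obtained designs from specially chosen graphs and
patterns of angles, arranged so as to simulate a known random circuit.
Haferkamp et al.\ \cite{HHBFEB} proved that the cluster state gives a
$2$-design when the angles are themselves random and are averaged over. In a
related setting, Ho and Choi \cite{HoChoi} showed that measuring the self-dual
kicked Ising chain gives state designs in the limit of infinitely many
measured qubits. For fixed angles that are not specially chosen, the following
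was put forward in \cite{MGDM19} with numerical and analytical evidence.

\begin{conjecture}\label{con:main}
For almost every assignment of fixed angles, the cluster ensemble is an
$\epsilon$-approximate $t$-design for some $L$ polynomial in $n$, $t$ and
$\log(1/\epsilon)$.
\end{conjecture}

Two features put this outside the known comparison theorems for random
circuits. First, the entangling gates are all identical and are always applied;
only Pauli $Z$ operators are random. Second, the dynamics is not locally
universal. Away from the top and bottom rows it preserves a bilinear form, and
on a cylinder it never gives a $2$-design (Example \ref{ex:cylinder}). Thus any
proof has to use the boundary. We show that one boundary is enough, and that
using it costs no factor depending on $n$. Logarithms are to base $2$.

\begin{theorem}[Main Theorem]\label{thm:intro}
There are absolute constants $c_0,\alpha>0$ with the following property. Let
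$1\leq t\leq c_02^{n/2}$, and suppose that $|\sin2\theta_{i,j}|\geq\eta>0$ for
all $i,j$. Then the cluster ensemble is an $\epsilon$-approximate $t$-design,
in multiplicative error, as soon as $L\geq L_0$, where
$$L_0=O\left(\eta^{-\alpha}\,(nt+\log(1/\epsilon))\,\log^7(2t)\right).$$
\end{theorem}

For fixed $\eta$ this matches the bound of \cite{CHHLMT} for the depth of Haar
random brickwork circuits. It applies when all angles are equal to a single
$\theta\notin\frac\pi2\IZ$, and the excluded angles really fail. To our
knowledge, no polynomial bound was known in this translation-invariant case. A
version of the theorem that tolerates bad columns proves Conjecture
\ref{con:main} in the same range of $t$ (Corollary \ref{cor:ae}).

In Section \ref{sec:K} we show that the random Pauli operators of five
consecutive columns generate a copy of $\SU(2)\times\SU(2)$ around each qubit.
The point is that the commutator of a layer of rotations with a Pauli operator
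is again a rotation, supported only where we choose. In Section \ref{sec:main}
we assemble these groups into blocks of $O(\log 2t)$ qubits, and glue the
blocks together starting from the boundary. The gluing is a form of
Nachtergaele's martingale method \cite{Nachtergaele}, first applied to designs
in \cite{BHH}. Our use of Varj\'u's theorem follows \cite{OSH}, and the use of
short words to transfer a gap that is uniform in $t$ is in the spirit of
\cite{CHHLMT}.

\section{Preliminaries}
We first fix notation. The letter $c$ stands for a positive absolute constant,
which may change from line to line, and implied constants are absolute.

\begin{itemize}
\item $X_i,Y_i,Z_i$ are the Pauli operators on qubit $i$. For
$J\subset\{1,\ldots,n\}$ we write $X_J=\prod_{i\in J}X_i$, and likewise $Y_J$
and $Z_J$. A {\em string} is a tensor product of matrices $1,X,Y,Z$, and its
{\em weight} is the size of its support. The group of all $Z_J$ is $\cZ$.
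\item $N(i)=\{i-1,i+1\}\cap\{1,\ldots,n\}$, and $Q_i=X_{N(i)}$.
\item $H$ is the Hadamard gate on all qubits, $\Lambda$ is the product of the
controlled-$Z$ gates on the pairs $(i,i+1)$, and $C=\Lambda H$. Then
\begin{equation}\label{eq:C}
C^{-1}Z_iC=X_i,\qquad C^{-1}X_iC=Z_iQ_i,\qquad CZ_iC^{-1}=X_iZ_{N(i)}.
\end{equation}
\item $R_j=\prod_i\exp(\I\theta_{i,j}Z_i/2)$. By one-qubit teleportation, the
unitary in Definition \ref{def:ensemble} is, up to a phase,
\begin{equation}\label{eq:W}
W=(CR_L\zeta_L)\cdots(CR_1\zeta_1)\Lambda,
\end{equation}
where $\zeta_1,\ldots,\zeta_L$ are independent and uniform in $\cZ$.
\item $\rho(u)=u^{\otimes t}\otimes\bar u^{\otimes t}$. This representation is
trivial on scalars. We call its $2t$ tensor factors {\em slots}.
\item For a closed subgroup $G\leq\U(2^n)$, the orthogonal projection onto the
$\rho(G)$-invariant vectors is $\Pi_G$. We put $\Pi=\Pi_{\U(2^n)}$. For a set
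$D$ of qubits, $\U(D)$ is the group of unitaries acting only on $D$.
\item $g_t(\theta)=\|\IE\rho(W)-\Pi\|$, in operator norm.
\end{itemize}

An ensemble is an {\em $\epsilon$-approximate $t$-design in multiplicative
error} if its $t$-fold channel lies between $1-\epsilon$ and $1+\epsilon$ times
the Haar channel, in the completely positive order. By \cite[Lemma 4]{BHH},
this holds whenever
\begin{equation}\label{eq:design}
g_t(\theta)\leq\epsilon\,2^{-2nt}.
\end{equation}

\begin{definition}
We say that $g$ {\em moves} a vector $v$ by $\|\rho(g)v-v\|$. A probability
measure $\mu$ on a closed subgroup $G$ {\em has gap $\gamma$} if
$\rho(\mu)=\int\rho\,d\mu$ is self-adjoint and
$$0\leq\rho(\mu)\leq\Pi_G+(1-\gamma)(1-\Pi_G).$$
\end{definition}

A product moves $v$ by at most the sum of the amounts by which its factors do.
Every element of $G$ moves $v$ by at most $2\|v-\Pi_Gv\|$. We rely on two
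known spectral gap theorems.

\begin{theorem}[\cite{CHHLMT}]\label{thm:chen}
There is $c_0>0$ such that the following holds for $|D|\geq2$ and
$t\leq c_02^{|D|/2}$. Let $\nu_D$ be the law of a Haar random element of
$\U(4)$ acting on a uniformly random pair of qubits in $D$. Then $\nu_D$ has
gap $c|D|^{-3}$ on $\U(D)$.
\end{theorem}

For a probability measure $\mu$ on $\SU(2)\times\SU(2)$, let
$\gap_r(\mu)=1-\max\|\sigma(\mu)\|$, where $\sigma$ runs over the nontrivial
irreducible representations whose highest weight has norm at most $r$.

\begin{theorem}[\cite{Varju}, Theorem 6]\label{thm:varju}
There is $r_0\geq2$ such that $\gap_r(\mu)\geq c\,\gap_{r_0}(\mu)/\log^2r$ for
every such $\mu$ and every $r\geq r_0$.
\end{theorem}

The next two lemmas are standard. The second allows us to work at many places
at once without any loss.

\begin{lemma}\label{lem:proj}
Let $G_1,\ldots,G_5$ be closed subgroups, and let $v$ be a unit vector with
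$\|\Pi_{G_5}\cdots\Pi_{G_1}v\|^2=1-\delta$. Then every element of every $G_j$
moves $v$ by at most $2\sqrt{5\delta}$.
\end{lemma}
\begin{proof}
Put $v_0=v$ and $v_j=\Pi_{G_j}v_{j-1}$. By Pythagoras,
$\sum_j\|v_j-v_{j-1}\|^2=\delta$. Hence $\|v-v_j\|\leq\sqrt{5\delta}$, and
$v_j$ is $G_j$-invariant.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $G_1,\ldots,G_r$ be closed subgroups acting on disjoint sets of qubits, and
let $\mu_k$ have gap $\gamma$ on $G_k$. Suppose that each product
$h_1\cdots h_r$, with $h_k$ in the support of $\mu_k$, moves $v$ by at most
$\beta$. Then $G=G_1\cdots G_r$ satisfies
$\|v-\Pi_Gv\|\leq\beta/\sqrt{2\gamma}$.
\end{lemma}
\begin{proof}
The operators $\rho(\mu_k)$ and $\Pi_{G_k}$ all commute. Diagonalizing them
together, we see that $M=\prod_k\rho(\mu_k)$ satisfies
$1-M\geq\gamma(1-\Pi_G)$. Therefore
$$\gamma\|v-\Pi_Gv\|^2\leq\langle v,(1-M)v\rangle
=\tfrac12\,\IE\|\rho(h_1\cdots h_r)v-v\|^2\leq\tfrac12\beta^2.\qedhere$$
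\end{proof}

\section{The groups $K_i$}\label{sec:K}
Throughout this section we consider five consecutive columns, renumbered
$1,\ldots,5$. We assume that $|\sin2\theta_{i,j}|\geq\eta>0$ for all $i$ and
for $j=2,3,4$. Our aim is Theorem \ref{thm:layers}, which passes from the Pauli
operators of these columns to the following groups.

\begin{definition}
Define a homomorphism $\iota_i:\SU(2)\times\SU(2)\to\U(2^n)$ by
$$\iota_i(u,u')=u_i\,\frac{1+Q_i}2+u'_i\,\frac{1-Q_i}2,$$
where $u_i$ denotes $u$ acting on qubit $i$. Let $K_i$ be its image. For
$r\in\{0,1,2\}$, let $\cK_r$ be the product of the $K_i$ with $i\equiv r$
modulo $3$. The factors of $\cK_r$ act on disjoint sets of qubits.
\end{definition}

Note that $K_i$ contains $\SU(2)$ acting on qubit $i$, as well as
$\exp(\I\varphi Z_iQ_i)$ for all real $\varphi$.

To view the five columns in a common frame, define $V_1,\ldots,V_6$ by
$V_2=R_2^{-1}$ and $V_{j+1}=CR_jV_j$. Set
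$$G_j=V_j^{-1}\cZ V_j,\qquad z_{i,j}=V_j^{-1}Z_iV_j.$$
Since $\IE\rho(CR_j\zeta_j)=\rho(V_{j+1})\Pi_{G_j}\rho(V_j)^{-1}$, we have
\begin{equation}\label{eq:window}
\IE\rho(CR_5\zeta_5\cdots CR_1\zeta_1)
=\rho(V_6)\,\Pi_{G_5}\cdots\Pi_{G_1}\,\rho(V_1)^{-1}.
\end{equation}
Write $T_a=\exp(-\I aX)Z=\cos a\,Z-\sin a\,Y$. From $V_3=C$, $V_4=CR_3C$ and
\eqref{eq:C} we get
\begin{equation}\label{eq:z}
z_{i,2}=Z_i,\qquad z_{i,3}=X_i,\qquad z_{i,4}=(T_{\theta_{i,3}})_i\,Q_i.
\end{equation}

\begin{lemma}\label{lem:commutator}
For $2\leq j\leq4$ and any $J\subset\{1,\ldots,n\}$,
$$\prod_{i\in J}\exp(-\I\theta_{i,j}z_{i,j})\in\pm\,G_{j+1}G_jG_{j-1}.$$
\end{lemma}
\begin{proof}
We conjugate by $V_j$ the commutator identity
$$\prod_{i\in J}\exp(-\I\theta_{i,j}Z_i)=(R_j^{-1}X_JR_j)\,X_J.$$
As $X_J=C^{-1}Z_JC$, the first factor on the right becomes
$V_{j+1}^{-1}Z_JV_{j+1}\in G_{j+1}$. By \eqref{eq:C}, the second factor is
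$\pm Z_{J'}\cdot CZ_JC^{-1}$ for some $J'$. Now $V_j^{-1}Z_{J'}V_j\in G_j$.
Also $V_j^{-1}CZ_JC^{-1}V_j=V_{j-1}^{-1}Z_JV_{j-1}\in G_{j-1}$, because
$R_{j-1}$ commutes with $Z_J$.
\end{proof}

For real $a,b,f$, let $\Sigma(a,b,f)\subset\SU(2)\times\SU(2)$ consist of the
five elements
$$(\I X,\I X),\quad(\I Z,\I Z),\quad(e^{\I aX},e^{\I aX}),\quad
(e^{\I bZ},e^{\I bZ}),\quad(e^{\I fT_a},e^{-\I fT_a}).$$

\begin{lemma}\label{lem:dense}
If $a,b,f\notin\frac\pi2\IZ$, then $\Sigma(a,b,f)$ generates a dense subgroup
of $\SU(2)\times\SU(2)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the closure of the image of this subgroup in
$\SO(3)\times\SO(3)$. By dimension and connectedness, it is enough to show that
$\Gamma$ is the whole product.

Let $\Gamma'$ be either projection of $\Gamma$. It contains the half-turns
about the $x$- and $z$-axes. It also contains rotations of order greater than
$2$ about each of these axes and about the axis of $T_a$. In particular it is
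not contained in a copy of ${\rm O}(2)$. If $\Gamma'\neq\SO(3)$, it is
therefore tetrahedral, octahedral or icosahedral. Its rotations about the
$x$-axis form a group of even order greater than $2$, and the same holds for
the $z$-axis. So $\Gamma'$ is the rotation group of the standard cube, and
$a\in\frac\pi4+\frac\pi2\IZ$. But then the axis of $T_a$ passes through the
midpoint of an edge, and carries no rotation of order greater than $2$. We
conclude that $\Gamma'=\SO(3)$.

Since $\SO(3)$ is simple, Goursat's lemma shows that $\Gamma$ is either the
whole product or the graph of conjugation by some $h\in\SO(3)$. In the second
case $h$ commutes with rotations of order greater than $2$ about two different
axes, so $h=1$. The last element of $\Sigma(a,b,f)$ then forces the rotations
by $2f$ and $-2f$ to agree, contrary to $f\notin\frac\pi2\IZ$.
\end{proof}

Let $\mu_{a,b,f}=\frac12\delta_1+\frac1{20}\sum_{s\in\Sigma(a,b,f)}
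(\delta_s+\delta_{s^{-1}})$. In every unitary representation it acts as a
positive semidefinite operator. Let $\mu_i$ be the image under $\iota_i$ of
this measure, taken with $(a,b,f)=(\theta_{i,3},\theta_{i,2},\theta_{i,4})$.

\begin{corollary}\label{cor:localgap}
There is an absolute constant $\alpha>0$ such that $\mu_i$ has gap
$\gamma_1=c\,\eta^\alpha/\log^2(2t)$ on $K_i$.
\end{corollary}
\begin{proof}
The number $\gap_{r_0}(\mu_{a,b,f})$ is a continuous semialgebraic function of
$(e^{\I a},e^{\I b},e^{\I f})$ on a compact torus. By Lemma \ref{lem:dense}, it
vanishes only where $\sin2a\sin2b\sin2f$ does. The \L ojasiewicz inequality
\cite[Corollary 2.6.7]{BCR} bounds it below by $c|\sin2a\sin2b\sin2f|^{\alpha/3}$
for some $\alpha>0$. The irreducible constituents of $\rho\circ\iota_i$ have
highest weights of norm $O(t)$, so Theorem \ref{thm:varju} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:layers}
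Suppose that every element of $G_1\cup\cdots\cup G_5$ moves $v$ by at most
$\beta$. Then every element of $\cK_0\cup\cK_1\cup\cK_2$ moves $v$ by
$O(\beta/\sqrt{\gamma_1})$.
\end{theorem}
\begin{proof}
By \eqref{eq:z}, the support of $\mu_i$ consists, up to phases, of the identity
and the elements
$$z_{i,2},\qquad z_{i,3},\qquad\exp(\pm\I\theta_{i,j}z_{i,j})\quad(j=2,3,4).$$
Choose one of these for each $i$ in a residue class modulo $3$, and group the
commuting factors of their product according to these eight types. The first
two types give an element of $G_2$ and an element of $G_3$. By Lemma
\ref{lem:commutator}, each of the other six gives a product of three elements
of $G_1\cup\cdots\cup G_5$, up to sign. So the whole product moves $v$ by at
most $20\beta$. Now apply Lemma \ref{lem:parallel} and Corollary
\ref{cor:localgap}.
\end{proof}

We end the section by describing what short words in the $K_i$ can do. Given an
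interval $I$ of qubits, a {\em letter in $I$} is an element of some $K_i$, with
$i\in I$, that acts trivially outside $I$.

\begin{lemma}\label{lem:words}
Let $I$ be an interval with $|I|\geq2$, and let $P\neq1$ be a string supported
in $I$. Assume that $P$ has odd weight, or that $1\in I$. Then
$\exp(\I\varphi P)$ is a product of $O(|I|)$ letters in $I$.
\end{lemma}
\begin{proof}
Let $P'$ be a string whose support is exactly $\{i-1,i,i+1\}\subset I$. It is
conjugate to $Z_iQ_i$ by one-qubit gates, so $\exp(\I\frac\pi4P')$ is a product
of $O(1)$ letters in $I$. If $P'$ anticommutes with $P$, conjugating by this
element replaces $P$ with $\I P'P$, which is a string up to sign. Call this a
{\em move}.

Let $l$ be the last qubit in the support of $P$, and suppose that
$l-2\in I$. Put $F=\{l-2,l-1,l\}$. If the support meets $F$ only in $l$, choose
$P'$ on $F$ differing from $P$ at $l$. After this move the support contains
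$F$. If the support meets $F$ in at least two qubits, choose $P'$ on $F$ that
differs from $P$ at exactly one of them, not $l$, and agrees with $P$ at the
others. This move removes $l$ from the support. The number of support qubits in
$F$ changes as $1\to3$, $2\to2$ or $3\to1$, so the parity of the weight is
preserved.

After at most $2|I|$ moves, $P$ is supported on the first two qubits of $I$. If
its weight is odd, it is a one-qubit Pauli operator, and rotations about it are
letters. Otherwise $1\in I$ and its support is $\{1,2\}$. It is then conjugate
by one-qubit gates to $Z_1X_2=Z_1Q_1$, and rotations about this string lie in
$K_1$.
\end{proof}

\section{Main Results}\label{sec:main}
For $1\leq k\leq\lfloor L/5\rfloor$, let $\eta_k$ be the least value of
$|\sin2\theta_{i,j}|$ in the columns $j=5k-3,\,5k-2,\,5k-1$. This section is
devoted to the following estimate, which gives Theorem \ref{thm:intro} by
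\eqref{eq:design}.

\begin{theorem}\label{thm:main}
For $1\leq t\leq c_02^{n/2}$ and arbitrary angles,
$$g_t(\theta)\leq\prod_{k=1}^{\lfloor L/5\rfloor}
\left(1-\frac{c\,\eta_k^\alpha}{\log^7(2t)}\right).$$
\end{theorem}
\begin{proof}
The operator $\IE\rho(W)$ is a product of contractions, each of which commutes
with $\Pi$ and is the identity on its range. Split \eqref{eq:W} into groups of
five columns. To each group with $\eta_k>0$, apply \eqref{eq:window} and
Theorem \ref{thm:window} below.
\end{proof}

Away from the boundary, Lemma \ref{lem:words} provides only strings of odd
weight. We can still find a full unitary group there, by letting one qubit
decide whether a gate or its complex conjugate is applied. This is a variant of
the familiar simulation of complex gates by real ones.

\begin{definition}
Let $D$ be a set of qubits and let $q\notin D$. For $u\in\U(D)$, put
$$\tilde u=\ket0\langle0|_q\otimes u+\ket1\langle1|_q\otimes Y_D\bar uY_D.$$
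The map $u\mapsto\tilde u$ is a homomorphism. We write $S(q,D)$ for its image,
and $\tilde\nu_D$ for the image of $\nu_D$.
\end{definition}

A string $P$ on $D$ of weight $w$ satisfies $Y_D\bar PY_D=(-1)^wP$. So for
$u=\exp(\I\varphi P)$ we have
\begin{equation}\label{eq:twist}
\tilde u=\begin{cases}\exp(\I\varphi P)&\text{if $w$ is odd,}\\
\exp(\I\varphi Z_qP)&\text{if $w$ is even.}\end{cases}
\end{equation}
In both cases $\tilde u$ is a rotation about a string of odd weight.

To analyze $\rho(\tilde u)$, fix the basis state of qubit $q$ in each of the
$2t$ slots. This splits the space into invariant {\em sectors}. In a given
sector, $\U(D)$ acts on each slot either by $u$ or by $\bar u$, up to
conjugation by $Y_D$. We call the sector {\em balanced} if each kind occurs $t$
times.

\begin{lemma}\label{lem:twistgap}
If $|D|\geq2$ and $t\leq c_02^{|D|/2}$, then $\tilde\nu_D$ has gap $c|D|^{-3}$
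on $S(q,D)$.
\end{lemma}
\begin{proof}
On a balanced sector, $u\mapsto\rho(\tilde u)$ is unitarily equivalent to a
multiple of $u^{\otimes t}\otimes\bar u^{\otimes t}$, and Theorem
\ref{thm:chen} applies. On any other sector the scalars act by a nontrivial
character. Since $\nu_D$ is invariant under scalars, $\rho(\tilde\nu_D)$
vanishes there.
\end{proof}

The next lemma says that a full unitary group can be extended across an overlap
with one of the groups $S(q,D)$. It adapts the approximate orthogonality
argument of \cite{BHH} from permutations to pairings.

\begin{lemma}\label{lem:overlap}
Let $A,B,B'$ be disjoint sets of qubits with $2^{|B|}\geq10t^2$. Let $q\in A$
and $S=S(q,B\cup B')$. Then
$$\left\|\Pi_S\left(\Pi_{\U(A\cup B)}-\Pi_{\U(A\cup B\cup B')}\right)\right\|
\leq\tfrac14.$$
\end{lemma}
\begin{proof}
We may discard all other qubits. For a pairing $p$ of the $2t$ slots and a set
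$D$ of qubits, define a unit vector $\ket p_D$ as a tensor product over the
pairs. A pair that joins one of the first $t$ slots to one of the last $t$
contributes $2^{-|D|/2}\sum_x\ket x\otimes\ket x$. Any other pair contributes
$2^{-|D|/2}\sum_x\ket x\otimes Y_D\ket x$. These vectors factor over the qubits
of $D$. We identify a permutation $\sigma$ of $t$ letters with a pairing whose
pairs are all of the first kind.

Put $d=2^{|B|}$. If $p\cup p'$ has $\ell(p,p')$ loops, then
$|\langle p|p'\rangle_B|\leq d^{\ell(p,p')-t}$, since each loop contributes the
trace of a unitary. The identity
$\sum_{p'}d^{\ell(p,p')}=d(d+2)\cdots(d+2t-2)$ gives, for every $p$,
\begin{equation}\label{eq:rowsum}
\sum_{p'\neq p}|\langle p|p'\rangle_B|\leq e^{t^2/d}-1\leq\kappa:=\tfrac19.
\end{equation}
Consequently the matrix with off-diagonal entries $|\langle p|p'\rangle_B|$ and
zero diagonal has norm at most $\kappa$, as do its submatrices. Call this
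matrix $O$.

Let $x$ be a unit vector that is invariant under $\U(A\cup B)$ and orthogonal
to the invariants of $\U(A\cup B\cup B')$. Let $y$ be an $S$-invariant unit
vector. We must show that $|\langle x,y\rangle|\leq\frac14$. The invariants of
a unitary group in a tensor product of copies of the standard representation
and its dual are spanned by complete contractions. Applying this to $x$, and to
$y$ in each sector, we can write
$$x=\sum_\sigma\ket\sigma_A\ket\sigma_B\ket{x_\sigma}_{B'},\qquad
y=\sum_p\ket{y_p}_A\ket p_B\ket p_{B'}.$$
Expanding $\|x\|^2$ and $\|y\|^2$, and bounding the cross terms by $O$, we get
$$\sum_\sigma\|x_\sigma\|^2\leq\frac1{1-\kappa},\qquad
\sum_p\|y_p\|^2\leq\frac1{1-\kappa}.$$
Hence the terms of $\langle x,y\rangle$ with $p\neq\sigma$ contribute at most
$\kappa/(1-\kappa)$ in absolute value.

The remaining terms sum to
$\sum_\sigma\langle\sigma|y_\sigma\rangle_A\langle x_\sigma|\sigma\rangle_{B'}$.
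Since $x$ is orthogonal to $\ket\sigma_{A\cup B\cup B'}$,
$$|\langle x_\sigma|\sigma\rangle_{B'}|
\leq\sum_{\tau\neq\sigma}|\langle\sigma|\tau\rangle_B|\,\|x_\tau\|.$$
So these terms also contribute at most $\kappa/(1-\kappa)$. Finally,
$2\kappa/(1-\kappa)=\frac14$.
\end{proof}

We can now choose the blocks. Let $m$ be the least integer with
$2^{m-1}\geq\max(10,1/c_0)\,t^2$, so that $m=O(\log 2t)$.
\begin{itemize}
\item If $n\geq2m$, cut the qubits into consecutive intervals
$B_1,\ldots,B_{r+1}$ with sizes between $m$ and $2m$. Put
$I_k=B_k\cup B_{k+1}$ for $1\leq k\leq r$.
\item If $n<2m$, put $r=1$ and $I_1=\{1,\ldots,n\}$.
\item Put $S_1=\U(I_1)$. For $k\geq2$, let $q_k$ be the first qubit of $B_k$,
and put $S_k=S(q_k,I_k\setminus\{q_k\})$.
\item Let $S_{\rm odd}$ and $S_{\rm even}$ be the products of the $S_k$ with
$k$ odd and with $k$ even. In each product the factors act on disjoint
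intervals.
\end{itemize}

\begin{lemma}\label{lem:glue}
If $v$ is a unit vector with $\Pi v=0$, then $\|v-\Pi_Sv\|\geq\frac14$ for at
least one of $S=S_{\rm odd}$ and $S=S_{\rm even}$.
\end{lemma}
\begin{proof}
Let $F_0=1$, and let $F_k=\Pi_{\U(I_1\cup\cdots\cup I_k)}$ for
$1\leq k\leq r$. Put $E_k=F_{k-1}-F_k$ and $E_0=0$. The $E_k$ are mutually
orthogonal projections with sum $1-\Pi$. We have $\Pi_{S_1}E_1=0$. For
$k\geq2$, Lemma \ref{lem:overlap} with $B=B_k\setminus\{q_k\}$ and $B'=B_{k+1}$
gives $\|\Pi_{S_k}E_k\|\leq\frac14$.

\begin{claim}
If $w$ is $S_k$-invariant, then $\|E_kw\|\leq\frac14\|(E_{k-1}+E_k)w\|$.
\end{claim}
\begin{proof}[Proof of claim]
For $k=1$ the left side is zero, so let $k\geq2$. The projection $\Pi_{S_k}$
commutes with $F_{k-2}$, because they involve disjoint sets of qubits. It
commutes with $F_k$, because its range contains that of $F_k$. It therefore
commutes with $E_{k-1}+E_k=F_{k-2}-F_k$, and
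$E_kw=E_k\Pi_{S_k}(E_{k-1}+E_k)w$.
\end{proof}

Let $E_{\rm odd}$ be the sum of the $E_k$ with $k$ odd, and take
$w=\Pi_{S_{\rm odd}}v$. Squaring the claim and summing over odd $k$ gives
$\|E_{\rm odd}w\|\leq\frac14$. Hence
$\|E_{\rm odd}v\|\leq\|v-\Pi_{S_{\rm odd}}v\|+\frac14$. The same argument
applies to even $k$. Since $v=E_{\rm odd}v+E_{\rm even}v$, we obtain
$$1\leq\|v-\Pi_{S_{\rm odd}}v\|+\|v-\Pi_{S_{\rm even}}v\|+\tfrac12.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:window}
Let $G_1,\ldots,G_5$ and $\eta$ be as in Section \ref{sec:K}, and let
$t\leq c_02^{n/2}$. Then
$$\|\Pi_{G_5}\cdots\Pi_{G_1}(1-\Pi)\|\leq1-c\,\eta^\alpha/\log^7(2t).$$
\end{theorem}
\begin{proof}
Let $v$ be a unit vector with $\Pi v=0$, and write
$\|\Pi_{G_5}\cdots\Pi_{G_1}v\|^2=1-\delta$. By Lemma \ref{lem:proj} and Theorem
\ref{thm:layers}, every element of $\cK_0\cup\cK_1\cup\cK_2$ moves $v$ by
$O(\sqrt{\delta/\gamma_1})$.

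Equip $S_1$ with $\nu_{I_1}$, and equip $S_k$ with
$\tilde\nu_{I_k\setminus\{q_k\}}$ for $k\geq2$. Each of these measures has gap
$\gamma_2=cm^{-3}$, by Theorem \ref{thm:chen} and Lemma \ref{lem:twistgap}. The
required bound on $t$ holds by the choice of $m$ when $n\geq2m$, and by
hypothesis when $n<2m$.

By the Cartan decomposition, a two-qubit gate is a product of a scalar, four
elements of $\SU(2)$, and rotations about the strings $XX$, $YY$ and $ZZ$. In
view of \eqref{eq:twist} and Lemma \ref{lem:words}, every element in the
support of the $k$th measure is therefore, up to a phase, a word of $O(m)$
letters in $I_k$.

Choose such an element for every odd $k$, and pad the words to a common length.
The intervals $I_k$ are disjoint. So the letters in a given position commute,
and their product lies in $\cK_0\cK_1\cK_2$. It follows that the product of the
chosen elements moves $v$ by $O(m\sqrt{\delta/\gamma_1})$. Lemma
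\ref{lem:parallel} now gives
$$\|v-\Pi_{S_{\rm odd}}v\|=O\left(m\sqrt{\delta/(\gamma_1\gamma_2)}\right),$$
and the same bound holds for $S_{\rm even}$. By Lemma \ref{lem:glue},
$$\delta\geq c\,\gamma_1\gamma_2/m^2\geq c\,\eta^\alpha/\log^7(2t).\qedhere$$
\end{proof}

We turn to Conjecture \ref{con:main}. In the next statement the angles are
chosen once and then held fixed; the design does not average over them.

\begin{corollary}\label{cor:ae}
Choose the angles independently and uniformly in $[0,2\pi)$. With probability
at least $1-\exp(-\lfloor L/5\rfloor/8)$, the resulting cluster ensemble is an
$\epsilon$-approximate $t$-design for all $t\leq c_02^{n/2}$ and $\epsilon<1$
such that
$$L\geq c^{-1}\,n^\alpha\,(nt+\log(1/\epsilon))\,\log^7(2t).$$
For almost every infinite array of angles, this conclusion holds for all large
$n$ and all $L$.
\end{corollary}
\begin{proof}
A uniform angle has $|\sin2\theta|<\eta$ with probability at most $\eta$. Hence
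the events $\eta_k\geq1/(6n)$ are independent, and each has probability at
least $\frac12$. By Hoeffding's inequality, at least a quarter of them occur,
with the stated probability. Apply Theorem \ref{thm:main} and
\eqref{eq:design}. The last assertion follows from the Borel--Cantelli lemma,
since only pairs with $L\geq n$ are involved.
\end{proof}

\begin{remark}
The linear dependence on $t$ cannot be improved. Applied to $t$ copies of a
pure state, a design with $\epsilon<1$ must give a state of full rank on the
symmetric subspace. For $t\leq2^{n/2}$ that subspace has dimension at least
$(2^n/t)^t\geq2^{nt/2}$, whereas there are only $2^{nL}$ outcomes. Thus
$L\geq t/2$.
\end{remark}

\begin{question}
Can the factor $n^\alpha$ in Corollary \ref{cor:ae} be replaced by a power of
$\log n$?
\end{question}

\begin{example}\label{ex:uniform}
Let all angles equal $\theta$. If $\theta\in\frac\pi2\IZ$, then $W$ is a
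Clifford unitary. The Clifford group is not a $4$-design \cite{ZKGG}, so
$g_4=1$ for every $L$. For every other $\theta$, Theorem \ref{thm:intro}
applies.

For instance, take $\theta=\pi/4$, use the input $\ket+^{\otimes n}$, and
measure the last column in the same basis as the others. This is one
translation-invariant measurement of the cluster state on $M=n(L+1)$ qubits.
For large $n$, some $L=O(n)$ gives $g_2\leq4^{-n}$. The outcome probabilities
$p(x)$ then satisfy
$$\sum_xp(x)^2\leq2^{-nL}\cdot2^n\left(\frac2{2^n(2^n+1)}+g_2\right)
\leq3\cdot2^{-M}.$$
So the anticoncentration obtained in \cite{HHBFEB} from random angles already
holds with a single fixed angle.
\end{example}

\begin{example}\label{ex:cylinder}
Let $n\geq3$, and join row $n$ to row $1$. Then every $N(i)$ has two elements,
so by \eqref{eq:C} conjugation by $C$ sends each $X_i$ and $Z_i$ to a string of
odd weight. The parity of the weight is a quadratic form whose polarization is
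the commutation form, so $C$ preserves it. By \eqref{eq:W}, $W=C^Lu\Lambda$ up
to a phase, where $u$ is a product of rotations about strings of odd weight.
Each such $u\otimes u$ fixes
$\omega=\sum_x\ket x\otimes Y^{\otimes n}\ket x$. The vector
$\omega\otimes\bar\omega$ is not invariant under $\U(2^n)$. Hence $g_2=1$ on
the cylinder, for all angles and all $L$.
\end{example}

\end{document}
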